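\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}\newcommand{\FF}{\mathbb F}
\newcommand{\tF}{\tilde F}\newcommand{\td}{\tilde d}
\newcommand{\KM}{\widetilde K^{\mathrm M}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\cross}{\mathrm{cr}}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
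\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A closed formula for exterior power operations]
{A Closed Formula for Exterior Power Operations on Higher $K$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris and K\"ock have computed the exterior power operation $\lambda^r$ on those of Grayson's generators of $K_n(X)$ that are supported on $[0,1]^n$. We extend their formula to all generators, for every quasi-compact scheme $X$. The new formula has $r$ terms and involves only ordinary exterior and symmetric powers of one bundle with filtrations. We also prove that their formula respects the Steinberg relations. It therefore defines exterior power operations on Grech's modified Milnor $K$-groups, which answers a question of Harris and K\"ock, and their formula for external products holds in these groups too.
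\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ denotes a quasi-compact scheme. Grayson \cite{Gr12} has given a presentation of $K_n(X)$ whose generators are the $n$-dimensional acyclic binary multicomplexes $\PP$ of vector bundles on $X$. Harris, K\"ock and Taelman \cite{HKT} define $\lambda^r[\PP]$ by applying $\Lambda^r$ through the Dold--Kan correspondence in each of the $n$ directions, and K\"ock and Zanchetta \cite{KZ} have shown that this yields the classical operations. The multicomplexes so obtained are very large. Harris and K\"ock \cite{HK} found manageable formulae in two cases: for external products, and for $n$-cubes, that is, for multicomplexes supported on $[0,1]^n$. These cases may account for little of $K_n(X)$. Over a finite field, for instance, all $n$-cubes with $n\ge2$ and all products of elements of positive degree have class zero, whereas $K_{2i-1}(\FF_q)$ has order $q^i-1$. The aim of this paper is to remove the restriction on $\PP$, and to show that both formulae of \cite{HK} lift to a Milnor-type theory.

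Our first result (Theorem~\ref{thm:main}) holds for \emph{every} generator $\PP$ of $K_n(X)$, $n\ge1$. It reads
\[
\lambda^r[\PP]=\sum_{a=1}^r(-1)^{r-a}\,\cl{\Lambda^aV\otimes S^{r-a}(e_1V)}\quad\text{in}\quad K_n(X).
\]
Here $V$ is the direct sum of all entries of $\PP$. For each direction, the two differentials provide $V$ with two filtrations and an isomorphism between the associated graded bundles; we call a bundle with such data an $n$-zip. The $n$-zip $e_1V$ is obtained by making the data in the first direction diagonal, $\Lambda^a$ and $S^{r-a}$ are the usual exterior and symmetric powers, and $\cl W$ is the class of an explicit multicomplex supported on $[0,2]^n$ that is made of the filtration steps and graded pieces of $W$. The formula is valid for all $n$-zips. An $n$-zip with trivial filtrations is a bundle with $n$ commuting automorphisms, and in that case we recover the formula for $n$-cubes in \cite{HK}. For fixed $\PP$, the total rank of our right-hand side grows polynomially in $r$, while that of the Dold--Kan construction in general grows at least exponentially (Remark~\ref{rem:size}).

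Our second result (Theorem~\ref{thm:milnor}) concerns the modified Milnor $K$-groups $\KM_n(R)$ of Grech \cite{Grech}, which are generated by projective modules with $n$ commuting automorphisms. At the end of \cite{HK} it is asked whether the formula for $n$-cubes defines operations on these groups, and the Steinberg relations are named as the obstacle. This cannot be decided inside $K_n(R)$, because the map $\KM_n(R)\to K_n(R)$ need not be injective. We show that the answer is yes for every commutative ring, and indeed for every $X$. The resulting operations satisfy
\[
\lambda^r(x\smallsmile y)=(-1)^{r-1}\,r\;\lambda^r(x)\smallsmile\lambda^r(y)\qquad\text{and}\qquad\lambda^r\circ\lambda^s=(-1)^{(r-1)(s-1)}\lambda^{rs}.
\]
The proof rewrites $\lambda^r$ of a Steinberg symbol as an explicit combination of Steinberg symbols.

Several ingredients have predecessors. Zips generalise Nenashev's double short exact sequences \cite{Ne98}; their name is borrowed from the similar $F$-zips of Moonen and Wedhorn \cite{MW}. That multicomplexes supported on $[0,2]^n$ generate $K_n(X)$ is known from the work of Kasprowski, K\"ock and Winges \cite{KW,KKW,Ko26}, and our passage from $\PP$ to $V$ is a one-step relative of the Grayson shortening used there. Filtrations of exterior powers underlie the simplicial constructions of $\lambda^r$ by Grayson \cite{Gr89} and Nenashev \cite{Ne91}. Subtracting a diagonal object before applying $\lambda^r$ goes back to Hiller's construction \cite{Hi}, and it is how K\"ock and Turner \cite{KT} define $\lambda^r$ on relative $K_0$-groups. Our proofs use only Grayson's generators and relations.

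\section{Binary Multicomplexes as Filtered Bundles}\label{sec:zips}

This section introduces zips and their classes in $K$-theory (Definition~\ref{def:zip}). We attach to every acyclic binary complex a zip with the same class (Proposition~\ref{prop:tot}) and then pass to $n$ directions (Corollary~\ref{cor:iterate}).

\medskip

A \emph{bundle} is a locally free $\cO_X$-module of finite rank, and $\cP(X)$ is the exact category of bundles. For an exact category $\cE$, let $\cB\cE$ be the exact category of finitely supported $\NN$-graded objects of $\cE$ with two acyclic differentials, the \emph{top} one $d$ and the \emph{bottom} one $\td$. Such a binary complex is \emph{diagonal} if $d=\td$, and $K_1(\cE)$ is $K_0(\cB\cE)$ modulo the diagonal complexes. Applying $\cB$ to $\cP(X)$ $n$ times gives $\cB^n(X)$, and $K_n(X)$ is $K_0(\cB^n(X))$ modulo the multicomplexes that are diagonal in some direction. By \cite{Gr12} and \cite[Proposition~1.4]{HKT}, this is Quillen's group. If $A$ is an automorphism of $V\in\cE$, then $[V;A]$ denotes the class of $V\rightrightarrows V$, placed in degrees $1$ and $0$, with $d=A$ and $\td=1$.

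The following relations are known, see \cite{Ne98,KW,KKW}.

\begin{lem}\label{lem:relations}
The following hold in $K_1(\cE)$.

\textup{(a)} Suppose a finitely supported $\NN^2$-graded object carries a top and a bottom structure of double complex, both with acyclic rows and columns. Then the alternating sum of the classes of the rows equals that of the columns.

\textup{(b)} If $\PP,\QQ\in\cB\cE$ have the same bottom complex and $\sigma$ is an isomorphism from the top complex of $\PP$ to that of $\QQ$, then $[\QQ]-[\PP]=\sum_j(-1)^j[P_j;\sigma_j]$. In particular $[V;AB]=[V;A]+[V;B]$.

\textup{(c)} The rule $\varepsilon(V):=[V;-1]$ defines a homomorphism on $K_0(\cE)$ with $2\varepsilon=0$. The automorphism of $V\oplus V$ that switches the summands has class $\varepsilon(V)$.
\end{lem}

\begin{proof}
For (a), filter the total binary complex by rows and by columns, and use that a shift by one changes the sign of a class \cite[Lemma~1.6]{HKT}. Part (b) is the case of two rows. For (c), note that the switch is a product of $1\oplus(-1)$ and elementary matrices, and that the latter are extensions of identities.
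\end{proof}

A \emph{filtration} of $V\in\cE$ is a chain $V=F^0\supseteq F^1\supseteq\cdots$ of admissible inclusions with $F^k=0$ for large $k$. We put $\gr_FV=\bigoplus_kF^k/F^{k+1}$ and call $k$ the \emph{weight}. Filtered objects form an exact category $\cF\cE$, in which a sequence is exact if it is exact on every $F^k$.

\begin{defn}\label{def:zip}
A \emph{zip} in $\cE$ is an object $V$ with a top filtration $F$, a bottom filtration $\tF$ and a weight-preserving isomorphism $\theta\colon\gr_FV\to\gr_{\tF}V$. Morphisms respect $F$, $\tF$ and $\theta$, and a sequence of zips is exact if it is exact in $\cF\cE$ for both filtrations. This defines an exact category $\cZ\cE$. We put $eV:=(V,\tF,\tF,1)$.

Let $R=\bigoplus_{k\ge1}F^k$ and $\tilde R=\bigoplus_{k\ge1}\tF^k$. The sum over $k\ge0$ of the sequences $F^{k+1}\to F^k\to F^k/F^{k+1}$ is a short exact sequence
\[
R\xrightarrow{\ \iota\ }V\oplus R\xrightarrow{\ \pi\ }\gr_FV,
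\]
and $\tF$ yields $\tilde\iota$ and $\tilde\pi$ in the same way. Let $\beta V\in\cB\cE$ be the binary complex
\[
R\oplus\tilde R\ \rightrightarrows\ V\oplus R\oplus\tilde R\ \rightrightarrows\ \gr_{\tF}V
\]
in degrees $2,1,0$, with top differentials $\iota\oplus1_{\tilde R}$ and $\theta\pi$ and bottom differentials $\tilde\iota\oplus1_R$ and $\tilde\pi$. We write $\cl V:=[\beta V]\in K_1(\cE)$.
\end{defn}

For example, if $F^1=\tF^1=0$, then $\theta$ is an automorphism of $V$ and $\cl V=[V;\theta]$.

\begin{lem}\label{lem:change}
\textup{(a)} Composing $\theta$ with a weight-preserving automorphism $\gamma$ of $\gr_{\tF}V$ adds $[\gr_{\tF}V;\gamma]$ to $\cl V$.

\textup{(b)} If $\alpha$ is an automorphism of the object $V$ with $\alpha F=\tF$ and $\theta=\gr\alpha$, then $\cl V=[V;\alpha]$. In particular $\cl{eV}=0$ for every zip $V$.
\end{lem}

\begin{proof}
Both parts follow from Lemma~\ref{lem:relations}(b). For (a), take $(\sigma_2,\sigma_1,\sigma_0)=(1,1,\gamma)$. In (b), $\alpha$ induces an isomorphism $\rho\colon R\to\tilde R$. Let $\omega$ be the automorphism $(x,y)\mapsto(\rho^{-1}y,\rho x)$ of $R\oplus\tilde R$. Then $(\omega,\alpha\oplus\omega,1)$ is an isomorphism from the top to the bottom complex of $\beta V$. Comparing $\beta V$ with the diagonal complex on its bottom complex, we get $-\cl V=[\omega]-[\alpha\oplus\omega]=-[V;\alpha]$.
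\end{proof}

Zips and binary complexes will be compared through objects that carry both structures.

\begin{defn}
A \emph{zipped complex} is a finitely supported family $T=(T_j)_{j\ge0}$ of zips with differentials $d$ and $\td$ such that $(T,F,d)$ and $(T,\tF,\td)$ are acyclic complexes in $\cF\cE$. No compatibility with $\theta$ is required. Zipped complexes form an exact category $\cT\cE$. We put
\[
uT=(T,d,\td),\qquad gT=\big(\gr_{\tF}T,\ \theta\gr(d)\,\theta^{-1},\ \gr\td\big),\qquad\chi(T)=\sum_j(-1)^j[T_j],
\]
so that $uT,gT\in\cB\cE$ and $\chi(T)\in K_0(\cZ\cE)$.
\end{defn}

\begin{lem}\label{lem:zipped}
\textup{(a)} Every $T\in\cT\cE$ satisfies $\cl{\chi(T)}=[gT]-[uT]$.

\textup{(b)} There is an exact functor $\hat\beta\colon\cZ\cE\to\cT\cE$ with $\chi(\hat\beta V)=[eV]-[V]$.
\end{lem}

\begin{proof}
(a) Take the $\beta T_j$ as rows. On the summands $R$ let both vertical differentials be $d$, and on the summands $\tilde R$ let both be $\td$. On $T$ and $\gr_{\tF}T$ use the differentials of $uT$ and $gT$. Then top maps commute with top maps and bottom maps with bottom maps. Column $2$ is diagonal, column $1$ is the sum of $uT$ and column $2$, and column $0$ is $gT$. Now apply Lemma~\ref{lem:relations}(a).

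(b) We turn the terms of $\beta V$ into zips. Filter $R$ by $F$ and $\tilde R$ by $\tF$, use the resulting filtration of $R\oplus\tilde R$ as both top and bottom filtration, and take $\theta=1$. In degree $1$ take the direct sum of this zip and $V$. In degree $0$ let both filtrations come from the grading, again with $\theta=1$. The sequences $F^{k+1}\to F^k\to F^k/F^{k+1}$ are exact in $\cF\cE$ when the quotient has pure weight $k$, and likewise for $\tF$. So we obtain a zipped complex $\hat\beta V$. The subzips $\tF^k$ of $eV$ show that its term of degree $0$ has class $[eV]$, whence the formula.
\end{proof}

Now let $\PP=(P_*,d,\td)\in\cB\cE$, and let $Z_j,\tilde Z_j\subseteq P_j$ be the kernels of $d$ and $\td$. Write $P_j^{d}$ for $P_j$ filtered so that $Z_j$ has weight $j$ and $P_j/Z_j$ has weight $j-1$. Via $d$ we identify $\gr P^d_j$ with $Z_j\oplus Z_{j-1}$. Define $P_j^{\td}$ in the same way.

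\begin{defn}
The zip $\Tot\PP$ is the object $V=\bigoplus_jP_j$ with the filtrations
\[
(V,F)=\bigoplus_{j\text{ odd}}P^d_j\oplus\bigoplus_{j\text{ even}}P_j^{\td},\qquad
(V,\tF)=\bigoplus_{j\text{ odd}}P^{\td}_j\oplus\bigoplus_{j\text{ even}}P_j^{d}.
\]
Both associated graded objects are $Z_k\oplus\tilde Z_k$ in weight $k$, and $\theta$ is $1$ on $Z_k$ and $-1$ on $\tilde Z_k$.
\end{defn}

Since forming cycles is exact on acyclic complexes, $\Tot$ is an exact functor.

\begin{prop}\label{prop:tot}
We have $\cl{\Tot\PP}=[\PP]$ in $K_1(\cE)$.
\end{prop}

\begin{proof}
Choose an odd $m$ with $P_j=0$ for $j>m$; then $Z_m=\tilde Z_m=0$. Put $U_j=\bigoplus_{k\le j}P_k$ and $Y_j=\bigoplus_{k\le j}(Z_k\oplus\tilde Z_k)$. Starting from $0$ for $j=-1$, we filter $U_j$ in two ways:
\[
W_j=P_j^d\oplus\tilde W_{j-1},\qquad\tilde W_j=P_j^{\td}\oplus W_{j-1}.
\]
Then $\gr W_j=Z_j\oplus Y_{j-1}$ and $\gr\tilde W_j=\tilde Z_j\oplus Y_{j-1}$.

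Let $T$ be the direct sum of $\PP$ and the diagonal complexes $U_j\xrightarrow{1}U_j$ in degrees $j+1$ and $j$, for $0\le j<m$. As top filtration use $P^d_j$ on $P_j$ and $\tilde W_j$ on both copies of $U_j$. As bottom filtration use $P_j^{\td}$ and $W_j$. In either case the associated graded complex is the direct sum of the complexes $Y_j\xrightarrow{1}Y_j$ in degrees $j+1$ and $j$, for $0\le j<m$. Let $\theta$ be the resulting identification. Then $T$ is a zipped complex, $gT$ is diagonal and $[uT]=[\PP]$. By Lemma~\ref{lem:zipped}(a),
\[
-[\PP]=\sum_{j=0}^m(-1)^j\cl{T_j}.
\]

The filtrations of $T_m=P_m\oplus U_{m-1}$ are $W_m$ and $\tilde W_m$. Thus $T_m$ differs from $\Tot\PP$ only by the signs on the $\tilde Z_j$, and Lemma~\ref{lem:change}(a) gives
\[
\cl{T_m}=\cl{\Tot\PP}+\sum_{j<m}\varepsilon(\tilde Z_j).
\]
For $j<m$ we have $T_j=U_j\oplus(P_j\oplus U_{j-1})=U_j\oplus U_j$, with top filtration $\tilde W_j\oplus W_j$ and bottom filtration $W_j\oplus\tilde W_j$. The switch carries the first to the second. On the graded object $Z_j\oplus\tilde Z_j\oplus Y_{j-1}\oplus Y_{j-1}$ it fixes $Z_j$ and $\tilde Z_j$ and switches the copies of $Y_{j-1}$. Lemmas \ref{lem:change} and \ref{lem:relations}(c) therefore give
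\[
\cl{T_j}=\varepsilon(U_j)+\varepsilon(Y_{j-1})=\varepsilon(\tilde Z_j).
\]
As $2\varepsilon=0$, the terms $\varepsilon(\tilde Z_j)$ cancel in the alternating sum. As $m$ is odd, the claim follows.
\end{proof}

We now iterate these constructions. Call $n$ filtrations of a bundle \emph{compatible} if, locally on $X$, they come from an $\NN^n$-grading. If all short exact sequences in $\cE$ split, then every object of $\cF\cE$ is a sum of objects of pure weight. These are projective, so all short exact sequences in $\cF\cE$ split too. By restricting to affine open subsets we see that the objects of $\cF^n\cP(X)$ are precisely the bundles with $n$ compatible filtrations. A bounded complex in this category is acyclic if and only if its associated multigraded complex of sheaves is exact. For $n=0$ this holds because the kernel of a surjection of bundles is a bundle, and it follows for all $n$ by induction and the snake lemma.

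Consequently, if we apply one of $\cB$, $\cZ$, $\cT$ to $\cP(X)$ for each of $n$ directions, the resulting category has a description in which the order of the directions plays no role. Its objects carry the relevant data in each direction, and data in different directions respect each other. For each of the $2^n$ choices $\nu$ of `top' or `bottom' in all directions, the chosen filtrations are compatible, and the chosen differentials are exact on the associated multigraded bundle $\gr_\nu$. A bounded complex of such objects is acyclic if and only if all its $\gr_\nu$ are exact. We spell out the two main cases.

An object of $\cZ^n(X)$, or \emph{$n$-zip}, is a bundle $V$ with zip structures $(F_i,\tF_i,\theta_i)$, $1\le i\le n$, such that
\begin{itemize}
\item any choice of one of $F_i,\tF_i$ for every $i$ gives compatible filtrations;
\item for $k\ne i$, the map $\theta_i$ identifies the filtrations that $F_k$ induces on its source and target, and likewise for $\tF_k$;
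\item for $k\ne i$, the two isomorphisms $\gr_{F_i}\gr_{F_k}V\to\gr_{\tF_i}\gr_{\tF_k}V$ composed from $\theta_i$ and $\theta_k$ agree.
\end{itemize}
An object of $\cT^n(X)$ is a finitely supported family $T=(T_j)_{j\in\NN^n}$ of $n$-zips with the differentials $d^i,\td^i$ of a binary multicomplex, such that $d^i$ preserves $F_i$, $\td^i$ preserves $\tF_i$, both respect $F_k,\tF_k,\theta_k$ for $k\ne i$, and every multicomplex $\gr_\nu T$ is exact in all directions. We put $\chi(T)=\sum_j(-1)^{|j|}[T_j]$, where $|j|=j_1+\dots+j_n$.

The functors $\beta$, $\hat\beta$, $e$, $u$, $g$ and $\Tot$ are exact and are built from direct sums, filtration steps, graded pieces and cycles. So they can be applied in any direction, and applications in different directions commute. We write $e_i$ for $e$ applied in direction $i$, and $\beta^n$, $\hat\beta^n$, $\Tot^n$ for the application in all directions. For $I\subseteq\{1,\dots,n\}$, let $g_I\colon\cT^n(X)\to\cB^n(X)$ apply $g$ in the directions in $I$ and $u$ in the others. Finally,
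\[
\cl{-}\colon K_0(\cZ^n(X))\to K_n(X),\qquad\cl V:=[\beta^nV].
\]
The multicomplex $\beta^nV$ is supported on $[0,2]^n$.

\begin{cor}\label{cor:iterate}
Let $\PP\in\cB^n(X)$, $T\in\cT^n(X)$ and $V\in\cZ^n(X)$. Then:

\textup{(a)} $\cl{\Tot^n\PP}=[\PP]$ in $K_n(X)$;

\textup{(b)} $\cl{\chi(T)}=\sum_I(-1)^{n-|I|}[g_IT]$ in $K_n(X)$;

\textup{(c)} $\chi(\hat\beta^nV)=(e_1-1)\cdots(e_n-1)[V]$ in $K_0(\cZ^n(X))$.
\end{cor}

\begin{proof}
Inserting the new direction in position $i$ defines a homomorphism $K_1(\cB^{n-1}(X))\to K_n(X)$. Hence an identity in $K_1(\cE)$ that holds for all $\cE$ can be used in $K_n(X)$ in one direction at a time. By Proposition~\ref{prop:tot}, applying $\beta\Tot$ in one direction does not change the class of a multicomplex, which gives (a). The left-hand side of (b) arises from $T$ by applying the formal sum of functors $\sum_j(-1)^j\beta((-)_j)$ in every direction. By Lemma~\ref{lem:zipped}(a) we may replace it by $g-u$, one direction after another. For (c), the alternating sum of the exact functors $(\hat\beta\,-)_j$ in direction $i$ induces $e_i-1$ on $K_0(\cZ^n(X))$ by Lemma~\ref{lem:zipped}(b).
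\end{proof}

\section{Exterior Powers of Arbitrary Multicomplexes}\label{sec:main}

Here we prove the formula for $\lambda^r$ on an arbitrary generator (Theorem~\ref{thm:main}). We then deduce a formula for the Adams operations (Corollary~\ref{cor:adams}) and estimate the size of the multicomplexes involved (Remark~\ref{rem:size}).

\medskip

Let $\Gamma$ and $N$ be the Dold--Kan functors, with $N$ the quotient by the degenerate part, and let $\Lambda^r_n=N^n\Lambda^r\Gamma^n$. We use the following facts from \cite[Sections 3, 4 and 6]{HKT}. For $r,n\ge1$, the functor $\Lambda^r_n$ preserves bounded acyclic multicomplexes of bundles, ordinary or binary, and $\lambda^r[\PP]=[\Lambda^r_n\PP]$ defines a group endomorphism $\lambda^r$ of $K_n(X)$.

The tensor product of filtered bundles is filtered by $F^k(V\otimes W)=\sum_aF^aV\otimes F^{k-a}W$, and $\Lambda^rV$ and $S^rV$ are filtered as quotients of $V^{\otimes r}$. Local gradings show that these three operations preserve compatibility of filtrations and commute canonically with passing to the associated graded bundle in any direction. They therefore act on $n$-zips, and they commute with the $e_i$. A short exact sequence $V'\to V\to V''$ of $n$-zips is a further filtration of $V$, compatible with the others, so $\Lambda^rV$ is filtered by $n$-zips with quotients $\Lambda^aV'\otimes\Lambda^{r-a}V''$. Hence $K_0(\cZ^n(X))$ is a pre-$\lambda$-ring, with $\lambda_z(V)=\sum_r[\Lambda^rV]z^r$. The Koszul complexes of $V$ are acyclic in $\cZ^n(X)$, because those of the $\gr_\nu V$ are exact. Together with the geometric series this gives
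\begin{equation}\label{eq:inverse}
\lambda_z(V)^{-1}=\sum_{b\ge0}(-1)^b[S^bV]z^b=\sum_{k\ge0}(-1)^k(\lambda_z(V)-1)^k.
\end{equation}
As usual, the cross-effect $\cross_k\Lambda^r(V_1,\dots,V_k)$ is the direct sum of all $\Lambda^{b_1}V_1\otimes\dots\otimes\Lambda^{b_k}V_k$ with $b_1,\dots,b_k\ge1$ and $b_1+\dots+b_k=r$.

\begin{thm}\label{thm:main}
Let $r,n\ge1$ and $1\le i\le n$. For every $n$-zip $V$ on $X$ we have, in $K_n(X)$,
\begin{align*}
\lambda^r\cl V&=\sum_{a=1}^r(-1)^{r-a}\,\cl{\Lambda^aV\otimes S^{r-a}(e_iV)}\\
&=\sum_{k=1}^r(-1)^{k-1}\,\cl{\cross_k\Lambda^r(V,e_iV,\dots,e_iV)}.
\end{align*}
In particular, for every $\PP\in\cB^n(X)$, both sums for $V=\Tot^n\PP$ are equal to $\lambda^r[\PP]$.
\end{thm}

For example, $\lambda^2[\PP]=\cl{\Lambda^2V}-\cl{V\otimes e_1V}$. If all filtrations of an $n$-zip $V$ are trivial, then $V$ is a bundle $P$ with commuting automorphisms $A_1,\dots,A_n$, the multicomplex $\beta^nV$ is the $n$-cube $[P;A_1,\dots,A_n]$ of \cite{HK}, and $e_1$ replaces $A_1$ by $1$. For $i=1$ the second sum is then exactly the one in \cite[Theorem~2.1]{HK}.

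We separate off the formal part of the argument, which will be used again in Section~\ref{sec:milnor}.

\begin{lem}\label{lem:formal}
Let $e_1,\dots,e_n$ be commuting idempotent endomorphisms of a pre-$\lambda$-ring $G$, with kernels $J_1,\dots,J_n$. Let $c$ be an additive map from $G$ to an abelian group such that $c\circ e_i=0$ and $c(J_i^2)=0$ for all $i$. Then, for $r\ge1$,
\[
\ell^r(x):=c\big(\lambda^r(x-e_ix)\big)
\]
is additive in $x$, vanishes on every $e_kG$ and does not depend on $i$.
\end{lem}

\begin{proof}
We have $\lambda^a(J_i)\subseteq J_i$ for $a\ge1$, so $\lambda^r$ is additive on $J_i$ modulo $J_i^2$. This gives additivity. Next, $\ell^r(e_kx)=c(e_k\lambda^r(x-e_ix))=0$. Hence $\ell^r(x)=\ell^r(x-e_kx)=c(\lambda^r((1-e_i)(1-e_k)x))$, which is symmetric in $i$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:products} below, Lemma~\ref{lem:formal} applies to $G=K_0(\cZ^n(X))$ and $c=\cl-$. Expand $\lambda_z(V)\lambda_z(e_iV)^{-1}$ in the two ways offered by \eqref{eq:inverse}, and omit the terms involving $\Lambda^0V$, which lie in $e_iG$. This shows that both sums in the theorem equal $\ell^r(V)$.

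Let $T=\hat\beta^nV$ and $x=\chi(T)$. By Lemma~\ref{lem:doldkan} below, $\Lambda^r_nT$ belongs to $\cT^n(X)$. That lemma, the additivity of $\lambda^r$ on $K_n(X)$, and Corollary~\ref{cor:iterate}(b) for $T$ and for $\Lambda_n^rT$ give
\begin{align*}
\lambda^r\cl x&=\sum_I(-1)^{n-|I|}[\Lambda^r_ng_IT]=\sum_I(-1)^{n-|I|}[g_I\Lambda^r_nT]\\
&=\cl{\chi(\Lambda^r_nT)}=\cl{\lambda^rx}.
\end{align*}
By Corollary~\ref{cor:iterate}(c), $x$ lies in $J_i$ and is congruent to $(-1)^n[V]$ modulo $\sum_ke_kG$. Hence $\cl x=(-1)^n\cl V$ and $\cl{\lambda^rx}=\ell^r(x)=(-1)^n\ell^r(V)$. Thus $\lambda^r\cl V=\ell^r(V)$. The last assertion follows from Corollary~\ref{cor:iterate}(a).
\end{proof}

\begin{lem}\label{lem:products}
For all $n$-zips $V$, $W$ and all $i$ we have
\[
\cl{e_iV}=0\qquad\text{and}\qquad\big\langle([V]-[e_iV])\,([W]-[e_iW])\big\rangle=0.
\]
\end{lem}

\begin{proof}
Using direction $i$, regard $V$ and $W$ as zips in $\cE=\cZ^{n-1}(X)$. It suffices to prove both identities in $K_1(\cE)$ and then to apply $\beta^{n-1}$. The first is Lemma~\ref{lem:change}(b). For the second, let $T=\hat\beta V\otimes W$, with differentials $d\otimes1$ and $\td\otimes1$. This is a zipped complex in $\cE$, as one checks on the $\gr_\nu$, and $\chi(T)=([e_iV]-[V])[W]$. The complex $uT$ does not involve the data of $W$ in direction $i$. Moreover $gT=g\hat\beta V\otimes\gr_{\tF_i}W$, because the isomorphism $\theta_i$ of $W$ cancels when $\gr(d)\otimes1$ is conjugated. So neither $uT$ nor $gT$ changes when $W$ is replaced by $e_iW$. By Lemma~\ref{lem:zipped}(a), neither does $\cl{\chi(T)}$.
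\end{proof}

The last statement of the next lemma is a version of a result of Dold \cite{Do}; see also \cite[Section~1]{KZ}.

\begin{lem}\label{lem:doldkan}
Let $T\in\cT^n(X)$ and $r\ge1$. Then $\Lambda^r_nT$ is naturally an object of $\cT^n(X)$. We have $g_I\Lambda^r_nT\cong\Lambda^r_ng_IT$ for all $I$, and $\chi(\Lambda^r_nT)=\lambda^r(\chi(T))$.
\end{lem}

\begin{proof}
Every term of $\Gamma^nT$ is a direct sum of copies of the $T_j$, and the degeneracies are inclusions of partial sums. After applying $\Lambda^r$ we get direct sums of tensor products of exterior powers of the $T_j$, and the degenerate part is again a partial sum. So the terms of $\Lambda^r_nT$ are $n$-zips that do not depend on the differentials. The face maps formed with $d^i$ preserve $F_i$ and respect all data in the other directions. Hence so do their exterior powers and the resulting differential, and similarly for $\td^i$.

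Passing to an associated graded bundle commutes with direct sums and exterior powers, and therefore with $\Lambda^r_n$. In particular $\gr_\nu\Lambda^r_nT\cong\Lambda^r_n\gr_\nu T$ is bounded and acyclic, so $\Lambda^r_nT\in\cT^n(X)$. As $\theta_i$ for $\Lambda^r_nT$ is $\Lambda^r_n(\theta_i)$, functoriality also gives $g_I\Lambda^r_nT\cong\Lambda^r_ng_IT$.

Both sides of the last identity depend only on the graded object underlying $T$. For a finitely supported $\NN^n$-graded object $C$ of $\cZ^n(X)$, put $\mu_z(C)=\sum_{r\ge0}\chi(\Lambda^r_nC)z^r$. The decomposition of exterior powers of a direct sum and the Eilenberg--Zilber theorem \cite[Satz~2.9]{DP} give $\mu_z(C\oplus C')=\mu_z(C)\mu_z(C')$. Suppose $C$ consists of the same $n$-zip $Q$ in two adjacent degrees. With the identity as differential it is contractible in the additive category $\cZ^n(X)$. Then so is $\Lambda^r_nC$ for $r\ge1$, and $\mu_z(C)=1$. For $Q$ placed in degree $0$ we have $\mu_z=\lambda_z(Q)$. Hence $\mu_z=\lambda_z(Q)^{(-1)^{|j|}}$ for $Q$ placed in degree $j$, and $\mu_z(C)=\lambda_z(\chi(C))$ for all $C$.
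\end{proof}

For the Adams operations $\psi^r=(-1)^{r-1}r\lambda^r$ on $K_n(X)$, no direction has to be singled out.

\begin{cor}\label{cor:adams}
For $r,n\ge1$, the surjection $\cl-\colon K_0(\cZ^n(X))\to K_n(X)$ commutes with $\psi^r$. Thus, for $\PP\in\cB^n(X)$ and $V=\Tot^n\PP$,
\[
\psi^r[\PP]=\sum_{a=1}^r(-1)^{a-1}\,a\,\cl{\Lambda^aV\otimes S^{r-a}V}.
\]
\end{cor}

\begin{proof}
Let $V$ be any $n$-zip and $y=[V]-[e_1V]$. Newton's formula gives $\psi^ry\equiv(-1)^{r-1}r\lambda^ry$ modulo $J_1^2$, so $\psi^r\cl V=\cl{\psi^ry}$ by Theorem~\ref{thm:main}. As $\psi^r$ is additive and commutes with $e_1$, this equals $\cl{\psi^r[V]}$. The displayed formula follows from \eqref{eq:inverse} and $\sum_{r\ge1}\psi^rz^r=-z\frac{d}{dz}\log\lambda_{-z}$.
\end{proof}

\begin{rem}\label{rem:size}
Let $\PP\ne0$ be supported on $[0,m]^n$ and have constant total rank $p$. The weights of $\Lambda^aV\otimes S^{r-a}(e_1V)$ are at most $r(m-1)$ in each direction, so each application of $\beta$ multiplies the total rank by at most $4r(m-1)+2\le4rm$. The $r$ multicomplexes in the first sum of Theorem~\ref{thm:main} therefore have total rank at most
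\[
(4rm)^n\sum_{a=1}^r\binom pa\binom{p+r-a-1}{p-1}\le2^p(4m)^n\,r^{\,p+n-1}.
\]
By contrast, for each $j\ne0$ the term of $\Lambda^r_n\PP$ in degree $rj$ has $P_j^{\otimes r}$ as a direct summand. So its rank is at least $2^r$ whenever $P_j$ has rank at least $2$.
\end{rem}

\section{Exterior Powers of Milnor Symbols}\label{sec:milnor}

In this section we construct exterior power operations on the modified Milnor $K$-groups and establish their product and composition laws (Theorem~\ref{thm:milnor}). The main step is Proposition~\ref{prop:steinberg}, which deals with the Steinberg relations.

\medskip

Let $\Aut^n(X)$ be the exact category of bundles $P$ with $n$ commuting automorphisms $A_1,\dots,A_n$, that is, of $n$-zips with trivial filtrations. Its Grothendieck group $H_n$ is a (special) $\lambda$-ring: this holds for the Grothendieck ring of locally free modules of finite rank on any locally ringed topos \cite[Expos\'e~VI, \S3]{SGA6}, and we apply it to the topos of $\ZZ^n$-sheaves on $X$. The endomorphism $e_i$ of $H_n$ replaces $A_i$ by $1$.

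For $n\ge1$, let $\KM_n(X)$ be the quotient of $H_n$ by the following relations, in which braces denote classes in the quotient.
\begin{itemize}
\item \emph{Multilinearity}: whenever both tuples on the right belong to $\Aut^n(X)$,
\[
\{P;\dots,A_iA_i',\dots\}=\{P;\dots,A_i,\dots\}+\{P;\dots,A_i',\dots\}.
\]
\item \emph{Steinberg relations}: $\{P;A_1,\dots,A_n\}=0$ if $A_i+A_{i+1}=1$ for some $i$.
\end{itemize}
Everything below remains valid, with the same proofs, if the Steinberg relations are imposed for all pairs of distinct positions. For $X=\operatorname{Spec}R$ we obtain Grech's groups, and sending a tuple to the class of its $n$-cube defines a homomorphism $\phi_n\colon\KM_n(R)\to K_n(R)$ \cite[Theorem~5.3.4]{Grech}. The rule
\[
\{P;A_1,\dots,A_m\}\smallsmile\{Q;B_1,\dots,B_n\}=\{P\otimes Q;A_1\otimes1,\dots,A_m\otimes1,1\otimes B_1,\dots,1\otimes B_n\}
\]
respects all relations and defines an external product.

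\begin{thm}\label{thm:milnor}
Let $m,n,r,s\ge1$.

\textup{(a)} There is a unique group endomorphism $\lambda^r$ of $\KM_n(X)$ such that
\[
\lambda^r\{V\}=\sum_{k=1}^r(-1)^{k-1}\{\cross_k\Lambda^r(V,e_1V,\dots,e_1V)\}
\]
for all $V\in\Aut^n(X)$. It commutes with pull-backs and, for affine $X$, with $\phi_n$.

\textup{(b)} For $x\in\KM_m(X)$ and $y\in\KM_n(X)$ we have
\[
\lambda^r(x\smallsmile y)=(-1)^{r-1}\,r\;\lambda^r(x)\smallsmile\lambda^r(y)\quad\text{in}\quad\KM_{m+n}(X).
\]

\textup{(c)} We have $\lambda^r\circ\lambda^s=(-1)^{(r-1)(s-1)}\lambda^{rs}$ on $\KM_n(X)$.
\end{thm}

\begin{proof}
(a) Multilinearity gives $\{e_iV\}=0$. Applied to $A_i\otimes B_i=(A_i\otimes1)(1\otimes B_i)$, it also shows that $\{-\}$ vanishes on $J_i^2$. So Lemma~\ref{lem:formal} provides a homomorphism $\ell^r\colon H_n\to\KM_n(X)$. By \eqref{eq:inverse}, $\ell^r(V)$ is the sum in (a), and for each $i$ it also equals
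\[
\sum_{a=1}^r(-1)^{r-a}\{\Lambda^aV\otimes S^{r-a}(e_iV)\}.
\]
Here $A_i$ occurs only in position $i$, as $\Lambda^a(A_i)\otimes1$, which is multiplicative in $A_i$. Hence $\ell^r$ respects multilinearity in position $i$. It respects the Steinberg relations by Proposition~\ref{prop:steinberg} below, and so it induces $\lambda^r$. Compatibility with pull-backs is clear, and compatibility with $\phi_n$ follows from Theorem~\ref{thm:main}.

By construction, $\lambda^r\{\xi\}=\{\lambda^r\xi\}$ whenever $\xi$ lies in some $J_i$, and every element of $\KM_n(X)$ has a representative in $J_1$. We use this for the remaining parts.

(b) Choose such representatives of $x$ and $y$. Map them to $H_{m+n}$ by inserting identities in the last $n$ and in the first $m$ positions, respectively. We obtain $\xi\in J_1$ and $\eta\in J_{m+1}$ with $\{\xi\eta\}=x\smallsmile y$ and $\{\lambda^r\xi\cdot\lambda^r\eta\}=\lambda^rx\smallsmile\lambda^ry$. The universal polynomial for $\lambda^r(\xi\eta)$ has weight $r$ in each set of variables, so $\lambda^r(\xi\eta)\equiv\kappa\,\lambda^r\xi\cdot\lambda^r\eta$ modulo $J_1^2+J_{m+1}^2$ for a universal integer $\kappa$. As in \cite{HK}, we find $\kappa=(-1)^{r-1}r$, because in the free $\lambda$-ring $\psi^r$ is multiplicative and is congruent to $(-1)^{r-1}r\lambda^r$ modulo decomposable terms.

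(c) Similarly, $\lambda^r\lambda^s\xi\equiv\kappa'\lambda^{rs}\xi$ modulo $J_1^2$ for $\xi\in J_1$ and a universal integer $\kappa'$. From $\psi^r\psi^s=\psi^{rs}$ we get $(-1)^{r+s}rs\,\kappa'=(-1)^{rs-1}rs$, that is, $\kappa'=(-1)^{(r-1)(s-1)}$.
\end{proof}

For the Steinberg relations we need two classical properties of Whitehead torsion. We include the proofs to show that they use only exact sequences and multilinearity. Fix a position, and let $\cA=\Aut^{n-1}(X)$ account for the other positions. For an automorphism $\alpha$ of an object of $\cA$, let $\tau(\alpha)\in\KM_n(X)$ be the symbol with $\alpha$ in the fixed position. Then $\tau$ turns products into sums, and its value on a block triangular matrix is the sum of its values on the diagonal blocks. In particular it vanishes on elementary matrices, and hence on $\mathrm{SL}_b(\ZZ)$ acting on $Q^{\oplus b}$.

\begin{lem}\label{lem:torsion}
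\textup{(a)} Let $Q\in\cA$, let $f\in\End_\cA(Q)[t]$ be monic of degree $b$ with $f(1)$ invertible, and let $C$ be the cokernel of $f\colon Q[t]\to Q[t]$. Then $C\cong Q^{\oplus b}$ in $\cA$, multiplication by $1-t$ is an automorphism of $C$, and $\tau(1-t)=\tau(f(1))$.

\textup{(b)} If $\alpha$ and $\alpha'$ are chain homotopic automorphisms of a bounded complex $C$ in $\cA$, then $\sum_j(-1)^j\tau(\alpha_j)=\sum_j(-1)^j\tau(\alpha'_j)$.
\end{lem}

\begin{proof}
(a) We may assume $b\ge1$. Put $v=t-1$ and write $f=v^b+\sum_{k<b}c_kv^k$, so that $c_0=f(1)$ and $C=\bigoplus_{k<b}Qv^k$. Multiplication by $-v$ is the composite of two maps. The first sends $qv^k$ to $-qv^{k+1}$ for $k<b-1$ and $qv^{b-1}$ to $q$; it lies in $\mathrm{SL}_b(\ZZ)$. The second sends $q$ to $\sum_kc_k(q)v^k$ and fixes $Qv^k$ for $k\ge1$; it is triangular with diagonal $(c_0,1,\dots,1)$.

(b) Composing with the inverse of $\alpha'$, we may assume $\alpha'=1$. Then $\alpha=1+dh+hd=(1+hd)(1+dh)$ for some homotopy $h$. Both factors are invertible, being endomorphisms of a bundle with invertible product. On $C_j\oplus C_{j+1}$ we have
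\[
\begin{pmatrix}1&0\\h&1\end{pmatrix}\begin{pmatrix}1&-d\\0&1+hd\end{pmatrix}
=\begin{pmatrix}1+dh&-d\\0&1\end{pmatrix}\begin{pmatrix}1&0\\h&1\end{pmatrix}.
\]
So $\tau$ takes the same value on $1+dh\in\Aut(C_j)$ and on $1+hd\in\Aut(C_{j+1})$, and the alternating sum telescopes to $0$.
\end{proof}

\begin{prop}\label{prop:steinberg}
Let $V=(P;A_1,\dots,A_n)\in\Aut^n(X)$ with $A_i+A_{i+1}=1$. Then $\ell^r(V)=0$ in $\KM_n(X)$ for all $r\ge1$.
\end{prop}

\begin{proof}
Put $A=A_{i+1}$, so that $A_i=1-A$. We display only the positions $i$ and $i+1$ of a symbol. The other $n-2$ automorphisms act by functoriality on all modules below and commute with all maps.

Consider the following complexes of $\cO_X[t]$-modules in degrees $1$ and $0$:
\[
L=\big(P[t]\xrightarrow{\,t-A\,}P[t]\big),\qquad L'=\big(P[t]\xrightarrow{\ 1\ }P[t]\big).
\]
Define a chain map $\varphi\colon L\to L'$ by $\varphi_1=t-A$ and $\varphi_0=1$. Taking exterior powers over $\cO_X[t]$, let
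\[
f=N\Lambda^r\Gamma(\varphi)\qquad\text{and}\qquad C=\coker f.
\]
In degree $j$, the source and target of $f$ are both $Q_j[t]$, where
\[
Q_j=\bigoplus\Lambda^{b_0}P\otimes\Lambda^{b_1}P\otimes\dots\otimes\Lambda^{b_j}P
\]
and the sum runs over $b_0\ge0$ and $b_1,\dots,b_j\ge1$ with $b_0+\dots+b_j=r$. On such a summand, $f_j$ is $1\otimes\Lambda^{b_1}(t-A)\otimes\dots\otimes\Lambda^{b_j}(t-A)$. This is a monic polynomial in $t$ of degree $r-b_0$ whose values at $0$ and $1$ are invertible. Hence $C$ is a bounded complex of bundles on $X$. Multiplication by $t$ and by $1-t$ on $C_j$ has cokernel $\coker f_j(0)=0$ and $\coker f_j(1)=0$, respectively, so both are automorphisms. The automorphism $A$ of $L$ and $L'$ commutes with $\varphi$ and induces automorphisms of $Q_j$ and of $C$, which we call $\hat A$.

By \eqref{eq:inverse} we have $\lambda^r([e_iV]-[V])=\sum_j(-1)^j[Q_j;f_j(1),\hat A]$ in $H_n$. Applying Lemma~\ref{lem:torsion}(a) in position $i$ to each summand of $Q_j$, we obtain
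\begin{equation}\label{eq:steinberg}
-\ell^r(V)=\sum_j(-1)^j\{Q_j;f_j(1),\hat A\}=\sum_j(-1)^j\{C_j;1-t,\hat A\}.
\end{equation}

We claim that $\hat A$ and $t^r$ are $\cO_X[t]$-linearly homotopic on $C$. The maps
\[
h=1\colon L_0\to L_1\qquad\text{and}\qquad h'=t-A\colon L'_0\to L'_1
\]
are null-homotopies of $t-A$ on $L$ and $L'$, and $\varphi_1h=h'\varphi_0$. Regard $\varphi$ as a complex in the abelian category of arrows between $\cO_X[t]$-modules with $n-2$ commuting automorphisms. Then $(h,h')$ is a homotopy between the endomorphisms $A$ and $t$ of this complex. We have $C=N\Phi\Gamma(\varphi)$, where the functor $\Phi$ sends an arrow to the cokernel of its $r$th exterior power. For any functor $\Phi$, additive or not, $N\Phi\Gamma$ takes homotopic chain maps to homotopic chain maps \cite{DP}. It takes $A$ to $\hat A$, and multiplication by $t$ to multiplication by $t^r$. This proves the claim.

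The differential of $C$ and the homotopy commute with $1-t$. So Lemma~\ref{lem:torsion}(b) applies in position $i+1$, and \eqref{eq:steinberg} becomes
\[
-\ell^r(V)=\sum_j(-1)^j\{C_j;1-t,t^r\}=r\sum_j(-1)^j\{C_j;1-t,t\}.
\]
Every term on the right vanishes by a Steinberg relation.
\end{proof}

\end{document}
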